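\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Convex Subsets of Density-Restricted Sets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spread of a finite point set is its diameter divided by its smallest interpoint distance.
Dumitrescu and T\'oth showed that $n$ points in general position in $\RR^3$ with spread $O(n^{1/3})$
always include $\Omega(n^{1/2})$ points in convex position, and that this is best possible.
Bukh and Dong independently obtained the tight bound $\Theta(n^{(d-1)/(d+1)})$ in every dimension $d$.
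We give short, self-contained proofs of both bounds for all $d\geq 2$.
The lower bound comes from the pigeonhole principle, applied to concentric shells with a random center.
The upper bound is attained by a randomly perturbed grid, whose convex subsets we count by
deleting one vertex at a time.
\end{abstract}

\section{Introduction}\label{sec:intro}

A finite set in $\RR^d$ is in \emph{general position} if its subsets of size at most $d+1$ are
affinely independent. It is in \emph{convex position} if each of its points is a vertex of its convex hull.
The classical results of Erd\H{o}s and Szekeres~\cite{ES35,ES60} show that $n$ points in general position
in the plane are guaranteed to have a subset of size $\Theta(\log n)$ in convex position, and no more.

Much larger subsets appear once the points are required to be evenly spaced.
The \emph{spread} of a set $A\subset\RR^d$ of $n\geq 2$ points is
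\[
\Delta(A)=\frac{\max\{\|p-q\| : p,q\in A\}}{\min\{\|p-q\| : p,q\in A,\ p\neq q\}}.
\]
It is always $\Omega(n^{1/d})$, and $A$ is called \emph{density-restricted} if $\Delta(A)\leq\alpha n^{1/d}$
for a fixed $\alpha$. Let $\gamma_d(n)$ be the minimum, over all such sets in general position,
of the size of a largest subset in convex position.
Alon, Katchalski, and Pulleyblank~\cite{AKP89} placed $\gamma_2(n)$ between $\Omega(n^{1/4})$ and $n^{1/3+o(1)}$.
The order of magnitude was then determined by Valtr~\cite{Va92} for $d=2$, by Dumitrescu and T\'oth~\cite{DT22}
for $d=3$, and, independently of~\cite{DT22}, by Bukh and Dong~\cite{BD25} for all $d$.

\begin{theorem}[\cite{Va92,DT22,BD25}]\label{thm:main}
For fixed $d\geq 2$ and $\alpha\geq 2$, we have $\gamma_d(n)=\Theta\bigl(n^{(d-1)/(d+1)}\bigr)$.
In particular, $\gamma_3(n)=\Theta(n^{1/2})$.
\end{theorem}

All three papers prove the lower bound by applying a random rigid motion to a packing of caps in a ball,
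and then estimating a second moment. The upper bound takes most of their effort. It uses perturbations
of the grid modeled on Horton sets~\cite{Hor83}. Dumitrescu and T\'oth analyze their perturbation on each edge and
facet of a lattice polytope, and add up the contributions using Andrews' theorem~\cite{And63} and a count of
integer normal vectors. Bukh and Dong develop higher-dimensional versions of cups, caps, and Horton sets.

\medskip\noindent\textbf{Our Results.}
We prove Theorem~\ref{thm:main} without these tools. Each bound needs only a first moment and elementary
volume estimates, and the proofs are the same in every dimension.

\begin{theorem}\label{thm:lower}
Every set $A$ of $n\geq2$ points in $\RR^d$ has a subset of
$\Omega\bigl(n/\Delta(A)^{2d/(d+1)}\bigr)$ points in convex position.
\end{theorem}

For every $\alpha>0$, spread at most $\alpha n^{1/d}$ thus gives $\Omega(n^{(d-1)/(d+1)})$ points in convex position.
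Spread at most $\alpha n^\tau$ in $\RR^3$ gives $\Omega(n^{1-3\tau/2})$ points, which is the more general lower
bound of~\cite{DT22}.

\begin{theorem}\label{thm:upper}
For every $n\geq 2$, some set $A$ of $n$ points in general position in $\RR^d$ has
$\Delta(A)\leq 4\sqrt d\,n^{1/d}$ and only $O(n^{(d-1)/(d+1)})$ points in any subset in convex position.
\end{theorem}

At the end of Section~\ref{sec:upper} we lower the factor $4\sqrt d$ to $2$, the value in~\cite{BD25}.
We also recover the algorithmic result of~\cite{DT22}.

\begin{theorem}\label{thm:approx}
Fix $d\geq 2$ and $\alpha>0$. For $n$ points in $\RR^d$ with spread at most $\alpha n^{1/d}$, a randomized algorithm with
expected running time $O(n\log n)$ finds a subset in convex position whose size is
$\Omega\bigl(n^{-(d-1)/(d(d+1))}\bigr)$ times the optimum. For $d=3$ the ratio is $\Omega(n^{-1/6})$.
\end{theorem}

\noindent\textbf{Related work.}
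Several ingredients have earlier sources. Looking for points near a random sphere is Valtr's
idea~\cite{Va92}, and the sum in Lemma~\ref{lem:sum} also occurs in~\cite{BD25,DT22}.
We dispense with the caps, the rotations, and the second moment.
To our knowledge, random constructions for this problem go back to~\cite{AKP89}, where the bound is $n^{1/3+o(1)}$ in the plane.
Ambrus and B\'ar\'any~\cite{AB09} showed that the longest convex chain among $n$ random points in a triangle has order $n^{1/3}$.
B\'ar\'any~\cite{Bar01} showed that $k$ uniform random points in a convex body in $\RR^d$ are in convex position with
probability $\bigl(\Theta(k^{-2/(d-1)})\bigr)^k$. Theorem~\ref{thm:upper} could be deduced from that estimate
by a union bound. We do not use it, since the recurrence in Lemma~\ref{lem:key} does the counting directly.
Lemma~\ref{lem:flat}, on which the recurrence rests, is a form of the vertex-dropping results of
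Reisner, Sch\"utt, and Werner~\cite{RSW01}. We prove it by the projection onto a sphere
used by Dudley~\cite{Dud74} and by Bronshtein and Ivanov~\cite{BI75}.

\medskip\noindent\textbf{Definitions and notations.}
Throughout, $d\geq 2$ is fixed, $Q=[0,1]^d$, and $[n]=\{1,\ldots,n\}$.
A \emph{convex subset} is a subset in convex position.
Hidden constants depend only on $d$, and on $\alpha$ when a hypothesis involves $\alpha$.

\section{Preliminaries}\label{sec:prelim}

We need two standard volume estimates, one for each bound.

\begin{lemma}\label{lem:sum}
Let $A\subset\RR^d$ be a finite set with minimum distance $1$, and let $c_1=4\cdot3^d$. For all $p\in A$ and $s>0$,
\[ \sum_{q\in A:\ 0<\|p-q\|\leq s}\frac1{\|p-q\|}\leq c_1s^{d-1}. \]
\end{lemma}
\begin{proof}
For $t\geq1$, at most $(3t)^d$ points of $A$ are within distance $t$ of $p$, because the open balls of radius $1/2$
around them are disjoint and lie in a ball of radius $3t/2$. Hence the points with $t/2<\|p-q\|\leq t$ contribute at most
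$2\cdot 3^dt^{d-1}$ to the sum. For $t<1$ there are no such points. Now add over $t=s,s/2,s/4,\ldots$.
\end{proof}

For a nonempty compact convex set $K\subseteq Q$ and $\delta>0$, consider the outer layer
\[ N(K,\delta)=\{x\in Q: 0<\dist(x,K)\leq\delta\}. \]

\begin{lemma}\label{lem:layer}
$\vol N(K,\delta)\leq 2d\delta$.
\end{lemma}
\begin{proof}
Let $\mathbf e_1,\ldots,\mathbf e_d$ be the standard basis. Define convex sets $K_0=K$ and
$K_i=Q\cap(K_{i-1}+[-\delta,\delta]\,\mathbf e_i)$ for $i\in[d]$.
Each line parallel to $\mathbf e_i$ meets $K_i\setminus K_{i-1}$ in total length at most $2\delta$,
so $\vol(K_i\setminus K_{i-1})\leq2\delta$.
If $x\in Q$ is within distance $\delta$ of $y\in K$, then $(x_1,\ldots,x_i,y_{i+1},\ldots,y_d)\in K_i$ by induction on $i$.
Therefore $N(K,\delta)\subseteq K_d\setminus K_0$.
\end{proof}

\section{Lower bound: Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

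Scale and translate $A$ so that its minimum distance is $1$ and $A\subset[0,L]^d$, where $L=\Delta(A)\geq1$.
Set
\[ s=\left(\frac{L}{2c_1\sqrt d}\right)^{1/(d+1)}\leq L. \]
Choose $z\in[0,L]^d$ uniformly at random, and partition space into the \emph{shells}
\[ \{x\in\RR^d: js^2\leq\|x-z\|^2<(j+1)s^2\},\qquad j=0,1,2,\ldots. \]
At most $dL^2/s^2+1\leq 2dL^2/s^2$ shells meet $A$.
Call $p\in A$ \emph{isolated} if every other point of $A$ in the shell of $p$ is at distance more than $s$ from $p$.

\begin{lemma}\label{lem:convex}
The isolated points of any one shell are in convex position.
\end{lemma}
\begin{proof}
If $p\neq q$ are two of these points, then
\[ 2\ip{p-z}{q-p}=\bigl(\|q-z\|^2-\|p-z\|^2\bigr)-\|q-p\|^2<s^2-s^2=0. \]
So among these points, $p$ is the unique maximizer of the linear function $x\mapsto\ip{p-z}{x}$.
\end{proof}

\begin{lemma}\label{lem:isolated}
Each point $p\in A$ is isolated with probability at least $1/2$.
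\end{lemma}
\begin{proof}
Let $q\in A\setminus\{p\}$, and choose $i$ with $|p_i-q_i|\geq\|p-q\|/\sqrt d$. If $p$ and $q$ share a shell, then
\[ \|p-z\|^2-\|q-z\|^2=\|p\|^2-\|q\|^2-2\ip{p-q}{z} \]
lies in $(-s^2,s^2)$. Given the other coordinates of $z$, this confines $z_i$ to an interval of length $s^2/|p_i-q_i|$.
Hence $p$ and $q$ share a shell with probability at most $\sqrt d\,s^2/(L\|p-q\|)$.
By Lemma~\ref{lem:sum}, these probabilities add up to at most $c_1\sqrt d\,s^{d+1}/L=1/2$
over all $q$ with $0<\|p-q\|\leq s$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:lower}.}
By Lemma~\ref{lem:isolated}, some choice of $z$ makes at least $n/2$ points isolated. One shell then contains at least
\[ \frac n2\cdot\frac{s^2}{2dL^2}=\Omega\bigl(n/L^{2d/(d+1)}\bigr) \]
of them, and these are in convex position by Lemma~\ref{lem:convex}. \qed

\section{Upper bound: Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

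We choose one random point in each cell of a grid. At least half the points of any convex subset turn out to lie in a thin layer
around the convex hull of the others. Such a layer contains few points on average, so a large convex subset
has few chances to grow.

\begin{lemma}\label{lem:flat}
There is a constant $c_2=c_2(d)\geq1$ such that, in every set $Y\subset Q$ of $k\geq2$ points, at least $k/2$ points $p$ satisfy
\[ \dist\bigl(p,\conv(Y\setminus\{p\})\bigr)\leq\delta_k,\qquad\text{where }\ \delta_k=c_2\,k^{-2/(d-1)}. \]
\end{lemma}
\begin{proof}
Call $p\in Y$ \emph{sharp} if it violates this inequality. Let $\Sigma$ be the sphere of radius $\sqrt d+1$ centered at the origin.
For a sharp point $p$, let $y$ be its nearest point in $\conv(Y\setminus\{p\})$.
Extend the segment $yp$ beyond $p$ until it meets $\Sigma$, at a point $p'=p+u_p$. Note that $\|u_p\|\geq1$.
Since $y$ is the nearest point, every $q\in Y\setminus\{p\}$ satisfies $\ip{u_p}{y-q}\geq0$, and so
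\[ \ip{u_p}{p-q}\geq\ip{u_p}{p-y}=\|u_p\|\,\|p-y\|>\delta_k. \]
For two distinct sharp points $p$ and $q$, it follows that
\begin{equation}\label{eq:far}
\|p'-q'\|^2=\|(p-q)+(u_p-u_q)\|^2\geq 2\ip{u_p}{p-q}+2\ip{u_q}{q-p}>4\delta_k.
\end{equation}
On the other hand, among any $m\geq2$ points on $\Sigma$, some two are at distance $O(m^{-1/(d-1)})$.
Indeed, if their minimum distance is $\rho$, they are the centers of $m$ disjoint caps of area $\Omega(\rho^{d-1})$.
So if more than $k/2$ points are sharp, then two of them have $\|p'-q'\|^2=O(k^{-2/(d-1)})$, with a hidden constant
independent of $c_2$. This contradicts~\eqref{eq:far} when $c_2$ is large enough.
\end{proof}

\begin{lemma}\label{lem:key}
Let $D_1,\ldots,D_n\subseteq Q$ be disjoint measurable sets, each of volume $v>0$.
Choose $a_i\in D_i$ uniformly and independently. With probability at least $1/2$, every convex subset of
$A=\{a_1,\ldots,a_n\}$ has $O(v^{-(d-1)/(d+1)})$ points.
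\end{lemma}
\begin{proof}
Let $E_k$ be the expected number of convex $k$-element subsets of $A$, and write $A_I=\{a_i:i\in I\}$.
For $k\geq2$, we count the pairs $(I,j)$ with $I\subseteq[n]$, $|I|=k-1$, and $j\in[n]\setminus I$ such that
\[ A_I\text{ is in convex position}\qquad\text{and}\qquad a_j\in N(\conv A_I,\delta_k). \]
By Lemma~\ref{lem:flat}, each convex $k$-element subset $A_J$ yields at least $k/2$ such pairs $(J\setminus\{j\},j)$,
and different sets $J$ yield different pairs. Next, fix $I$ and condition on the points of $A_I$.
Since the sets $D_j$ are disjoint, Lemma~\ref{lem:layer} bounds the expected number of indices $j\notin I$
satisfying the second condition by
\[ \sum_{j\notin I}\frac{\vol\bigl(D_j\cap N(\conv A_I,\delta_k)\bigr)}{v}\leq\frac{2d\delta_k}{v}. \]
Summing over $I$ and comparing the two counts, we obtain
\begin{equation}\label{eq:rec}
\frac k2\,E_k\leq\frac{2d\delta_k}{v}\,E_{k-1}.
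\end{equation}
Put $\sigma=\frac{d+1}{d-1}=1+\frac2{d-1}$ and $\lambda=(4dc_2/v)^{1/\sigma}$.
Then~\eqref{eq:rec} reads $E_k\leq(\lambda/k)^\sigma E_{k-1}$. Since $E_1=n\leq1/v\leq\lambda^\sigma$, induction gives
\[ E_k\leq\left(\frac{\lambda^k}{k!}\right)^{\sigma}\leq\left(\frac{e\lambda}{k}\right)^{k\sigma}. \]
For $k=\lceil2e\lambda\rceil$ this is at most $1/2$. So with probability at least $1/2$, the set $A$ has no convex subset
of size $k$, and hence no larger one.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:upper}.}
Let $m=\lceil n^{1/d}\rceil\leq2n^{1/d}$. Divide $Q$ into $m^d$ congruent cubes, shrink each about its center to half its
side length, and let $D_1,\ldots,D_n$ be any $n$ of the resulting cubes. They have volume $v=(2m)^{-d}\geq 4^{-d}/n$
and are at distance at least $1/(2m)$ from each other. The set $A$ in Lemma~\ref{lem:key} therefore always has
$\Delta(A)\leq2m\sqrt d\leq4\sqrt d\,n^{1/d}$. It is in general position with probability $1$, and with probability at least $1/2$
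all its convex subsets have $O(n^{(d-1)/(d+1)})$ points. \qed

\medskip\noindent\textbf{Reducing the spread.}
Any packing can replace the grid. Let $X$ be a set of $n$ points with minimum distance $1$ and $\Delta(X)\leq\alpha_0n^{1/d}$,
and let $0<\eps<1/2$. The balls of radius $\eps$ around its points are disjoint and fit in a cube of side $2\alpha_0n^{1/d}$.
After rescaling, Lemma~\ref{lem:key} applies to them with $1/v=O((\alpha_0/\eps)^dn)$, and it produces a set of spread at most
$\frac{1+2\eps}{1-2\eps}\,\alpha_0n^{1/d}$. Thus Theorem~\ref{thm:upper} holds with any $\alpha>\alpha_0$ in place of $4\sqrt d$,
with a hidden constant that also depends on $\alpha$ and $\alpha_0$.

A greedy packing achieves $\alpha_0=2\theta^{1/d}<2$, where $\theta=1-2^{-d}$.
Let $B$ be a closed ball of radius $(\theta n)^{1/d}$, and let $\omega$ be the volume of the unit ball.
Start with a point on the boundary of $B$, and keep adding points of $B$ at distance exactly $1$ from the current set.
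The open unit ball around the first point covers at most $\omega/2\leq\theta\omega$ of the volume of $B$.
Each later unit ball shares a ball of radius $1/2$ with an earlier one, so it covers at most $\theta\omega$ more.
As $\vol B=n\theta\omega$, fewer than $n$ of these balls cannot cover $B$, and then the next point exists because $B$ is connected.
So we reach $n$ points, and $\alpha=2$ is admissible. With Theorem~\ref{thm:lower}, this gives Theorem~\ref{thm:main} for all $\alpha\geq2$.

\section{Approximation algorithm: Proof of Theorem~\ref{thm:approx}}

We work in the real RAM model with roots and the floor function.
Find a closest pair in $O(n\log n)$ time~\cite{BS76} and normalize $A$ as in Section~\ref{sec:lower}, now with $L=\alpha n^{1/d}$.
(That section needs only $L\geq\Delta(A)$.) Sample $z$ until at least $n/4$ points are isolated.
Then output the isolated points of a shell that has the most of them.

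\medskip\noindent\textbf{Approximation ratio.}
The output is a convex subset of size $\Omega(n^{(d-1)/(d+1)})$. We bound the optimum by a surface argument, as in~\cite{AKP89,DT22}.
Let $Y\subseteq A$ be a convex subset. For each $p\in Y$, a hyperplane supporting $\conv Y$ at $p$ cuts off an open half-ball
of radius $1/2$ centered at $p$ that misses $\conv Y$. These half-balls are disjoint and lie in a cube of side $L+1$.
By Lemma~\ref{lem:layer}, rescaled, their total volume is at most $d(L+1)^{d-1}$.
Hence $|Y|=O(n^{(d-1)/d})$, and the ratio follows.

\medskip\noindent\textbf{Running time analysis.}
By Lemma~\ref{lem:isolated} and Markov's inequality, each trial succeeds with probability at least $1/3$.
To find the isolated points, label each point by its shell and by its cell in a grid of cubes of diameter $s$, and sort the labels.
Points that share a label are not isolated. Each remaining point is compared with the points of its shell in the $O(1)$ cells
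within distance $s$ of its own cell, which are found by binary search. Every label class is scanned $O(1)$ times,
so a trial takes $O(n\log n)$ time. \qed

\section{Concluding remarks}

Our construction moves the grid points by a constant fraction of the grid spacing, and the bound deteriorates as this fraction
tends to zero. The Horton-type constructions of~\cite{Va92,DT22,BD25} retain the advantage of working with arbitrarily small perturbations.
In return, the random construction applies to every density-restricted set. Two questions suggest themselves.

\begin{enumerate}
\item Does Theorem~\ref{thm:upper} have an equally short proof by an explicit construction?
\item Is Theorem~\ref{thm:lower} tight for spread $n^\tau$ with some $\tau>1/d$?
For $d=2,3$, upper bounds in this range were asked for in~\cite{DT22}.
\end{enumerate}

\end{document}
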